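\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}{Observation}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\cnf}{\operatorname{cnf}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\allowdisplaybreaks

\title{\bf Nearly extremal $C_4$-free graphs of small CNF complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a bipartite graph $G$, let $\cnf(G)$ denote the least number of complete bipartite graphs whose union is the bipartite complement of $G$. We prove that, for every large $n$, there is a $C_4$-free bipartite graph $G$ with $n$ vertices in each part and $n^{3/2-o(1)}$ edges such that
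$$
\log\cnf(G)\le(\log\log n)^{O(\log\log\log n)}.
$$
Katz showed that $C_4$-free graphs of large degree can have small CNF complexity, but his graphs are far from extremal. Our result gives a negative answer to the dense case of the problem, which goes back to Pudl\'ak, R\"odl, and Savick\'y and was put forward by Jukna as a route to circuit lower bounds.
\end{abstract}

\section{Introduction}

Every graph considered here is bipartite, with two specified parts $U$ and $V$, and its edge set is regarded as a subset of $U\times V$. We speak of an $n\times n$ graph if $|U|=|V|=n$. A \emph{rectangle} is a set $U'\times V'$ with $U'\subseteq U$ and $V'\subseteq V$. The \emph{CNF complexity} of a graph $G$ is
\[
\cnf(G)=\min\bigl\{T:(U\times V)\setminus E(G)\text{ is a union of $T$ rectangles}\bigr\}.
\]
Equivalently, $\cnf(G)$ is the least $T$ for which the vertices can be assigned subsets of $\{1,\ldots,T\}$ so that $u\in U$ and $v\in V$ are adjacent exactly when their sets are disjoint. Its logarithm is the co-nondeterministic communication complexity of adjacency in $G$.

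The complexity of graphs was introduced by Pudl\'ak, R\"odl, and Savick\'y~\cite{PRS} as a tool for proving lower bounds on Boolean circuits, and the theory was developed further by Jukna~\cite{Jukna06}. Suppose that, for some fixed $c>0$, an explicit $n\times n$ graph is not a union of $n^c$ graphs of CNF complexity at most $n^c$. Then its adjacency function needs OR--AND--OR circuits of size exponential in the number of variables. By the depth reduction of Valiant~\cite{Valiant}, this function has no circuits of linear size and logarithmic depth. More background can be found in the book~\cite{JuknaBook} and the survey~\cite{JuknaSurvey}.

Dense $C_4$-free graphs are natural candidates, since their subgraphs are again $C_4$-free. By the theorem of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}, a $C_4$-free $n\times n$ graph has average degree at most $(1+o(1))n^{1/2}$, and incidence graphs of projective planes attain this bound. A question originating in~\cite{PRS} asks whether every $C_4$-free graph of average degree $d$ satisfies
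\begin{equation}
\cnf(G)\ge d^{\,\Omega(1)}.
\label{eq:question}
\end{equation}
Katz~\cite{Katz} disproved \eqref{eq:question} by a random construction with $\cnf(G)=O(\log d)$. His graphs are much sparser than the extremal ones, while the application to circuits needs \eqref{eq:question} only when $d$ is close to $n^{1/2}$. This dense case is the following problem; see~\cite[Chapter~11]{JuknaBook} and~\cite{JuknaSurvey}.

\begin{problem}[Jukna]\label{prob:Jukna}
Are there constants $\delta<1/2$ and $\varepsilon>0$ such that every $C_4$-free $n\times n$ graph $G$ of average degree $d\ge n^{\delta}$ satisfies $\cnf(G)\ge d^{\,\varepsilon}$, provided that $n$ is large?
\end{problem}

Our main theorem shows that there are no such constants.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every large $n$, some $C_4$-free $n\times n$ graph $G$ satisfies
\[
|E(G)|\ge n^{\frac32-\frac{1}{\log\log n}}
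\qquad\text{and}\qquad
\log\cnf(G)\le(\log\log n)^{C\log\log\log n}.
\]
\end{theorem}

In particular, $\cnf(G)\le 2^{(\log n)^{o(1)}}$. For comparison, vertices of degree at least two in a $C_4$-free graph have distinct neighborhoods, so every $C_4$-free graph with this many edges has $\log\cnf(G)\ge\log\log n-O(1)$. We obtain Theorem~\ref{thm:main} from a statement about all graphs defined by polynomial equations over a prime field.

\begin{theorem}\label{thm:algebraic}
For every integer $k\ge1$ there is a constant $C_k$ such that the following holds for all large primes $p$. Let $U,V\subseteq\F_p^k$, and let $G$ be the graph whose edges are the common zeros in $U\times V$ of at most $k$ polynomials of degree at most $k$. Then $G$ has a spanning subgraph $H$ with
\[
|E(H)|\ge p^{-\frac{1}{\log\log p}}\,|E(G)|
\qquad\text{and}\qquad
\log\cnf(H)\le(\log\log p)^{C_k\log\log\log p}.
\]
\end{theorem}

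The proof expresses an equation modulo $p$ as the condition that a sum of real convolutions has integer entries. We then show that, once a few partial sums of a vector have been fixed, its integrality can be verified by tests that each read very few Fourier coefficients. Fixing a small number of intermediate values is the idea behind Valiant's reduction~\cite{Valiant}. The tests combine the finite Radon transform~\cite{MatusFlusser} with smooth cutoffs of the kind used for Fourier transforms at nonequispaced points~\cite{DuttRokhlin,Beylkin} and for resampling in integer multiplication~\cite{HarveyHoeven}. A related result, which we do not use, is the theorem of Dvir and Liu~\cite{DvirLiu} that Fourier and circulant matrices are not rigid.

\medskip
\noindent\textbf{Notation.}
Logarithms are to base $2$. For $\xi\in\R$, let $\{\xi\}$ be the fractional part of $\xi$, let $\|\xi\|$ be its distance to the nearest integer, and let $\e(\xi):=\exp(2\pi\sqrt{-1}\,\xi)$. We identify $\Z_N$ with $\{0,\ldots,N-1\}$, and $l\bmod N$ denotes the residue of $l$ in this set. For $y,z\colon\Z_N\to\R$, put $\langle y,z\rangle:=\sum_{l}y(l)z(l)$. An \emph{$(s,L)$-sum} is a function of the form
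\[
l\longmapsto\sum_i c_i\,\e(j_il/L)
\]
with at most $s$ terms, where the $j_i$ are integers, not necessarily distinct, and the $c_i$ are complex numbers with $|c_i|\le1$. Such a function is $L$-periodic.

\section{Preliminary results}

The only fact about primes that we need is Bertrand's postulate; see~\cite{HardyWright}.

\begin{theorem}[Chebyshev]\label{thm:Bertrand}
For every real $x\ge1$, the interval $[x,2x]$ contains a prime.
\end{theorem}

The next two observations are standard.

\begin{observation}\label{obs:cnf}
If $G_1$ and $G_2$ have the same parts, then $\cnf(G_1\cap G_2)\le\cnf(G_1)+\cnf(G_2)$. Adding any number of isolated vertices increases the CNF complexity by at most $2$.
\end{observation}

For a prime $A$, fix a set $\Lambda_A$ of $A+1$ nonzero linear maps $\Z_A^2\to\Z_A$, no two of them proportional. For $F\colon\Z_A^2\to\R$ and $\lambda\in\Lambda_A$, define $F_\lambda\colon\Z_A\to\R$ by $F_\lambda(i):=\sum_{\lambda(q)=i}F(q)$.

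\begin{observation}\label{obs:Radon}
For all $q\in\Z_A^2$ and $\lambda_0\in\Lambda_A$,
\[
A\,F(q)=\sum_{\lambda\in\Lambda_A}F_\lambda(\lambda(q))-\sum_{i\in\Z_A}F_{\lambda_0}(i).
\]
\end{observation}

This holds because the $A+1$ lines through $q$ cover every other point exactly once.

For the rest of this section, fix a real number $0<\beta\le1/8$ and an integer $r\ge1$, and put
\[
W:=5r/\beta.
\]
We first construct a cutoff that equals $1$ on most of an interval and turns an exponential of arbitrary real frequency into a short sum of periodic ones.

\begin{lemma}\label{lem:window}
For every integer $M\ge1$, there are an integer $0\le D\le\beta M$ and a function $w_M\colon\Z\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] $w_M$ vanishes outside $[0,M)$ and equals $1$ on $[D,M-D)$.
\item[(ii)] For every integer $l$, there is $c\in\{0,\lfloor M/2\rfloor\}$ with $w_M((l+c)\bmod M)=1$.
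\item[(iii)] For all $\theta\in\R$ and $L\in\{M,2M\}$, there is a $(W,L)$-sum $P$ such that
\[
|w_M(l)\,\e(\theta l)-P(l)|\le L2^{-r}\qquad\text{for }0\le l<L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h:=\lceil\beta M/r\rceil$ and $D:=r(h-1)\le\beta M$. Let $w_M$ be the convolution on $\Z$ of the indicator function of $[0,M-D)$ with $r$ copies of the uniform probability distribution on $\{0,\ldots,h-1\}$. The convolution of these $r$ copies is a probability distribution supported on $[0,D]$, which gives (i).

If $l\bmod M\notin[D,M-D)$, then $l$ is congruent modulo $M$ to some $i\in[-D,D)$. Since $2D\le\lfloor M/2\rfloor$, we have $i+\lfloor M/2\rfloor\in[D,M-D)$. This proves (ii).

By Fourier inversion on $\Z_L$, for $0\le l<L$ we have
\[
w_M(l)\,\e(\theta l)=\sum_{j\in\Z_L}c_j\,\e(jl/L),
\qquad
c_j:=\frac1L\sum_{i\in\Z}w_M(i)\,\e\bigl((\theta-j/L)i\bigr).
\]
Since $\bigl|\frac1h\sum_{i=0}^{h-1}\e(\xi i)\bigr|\le\min\{1,(2h\|\xi\|)^{-1}\}$, the definition of $w_M$ yields
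\[
|c_j|\le\min\bigl\{1,\,(2h\|\theta-j/L\|)^{-r}\bigr\}.
\]
Let $P$ consist of the terms with $\|\theta-j/L\|\le1/h$. There are at most $2L/h+1\le4r/\beta+1\le W$ of them. Each remaining coefficient has modulus at most $2^{-r}$, and (iii) follows.
\end{proof}

Define $t(N):=0$ for $1\le N\le25$. For $N>25$, let $A$ be the least prime with $A\ge\sqrt N$, and define $t(N):=t(A)+1$. By Theorem~\ref{thm:Bertrand},
\begin{equation}
A\le2\sqrt N<N,\qquad N\le A^2\le4N,\qquad A(A+1)\le6N.
\label{eq:A}
\end{equation}
Thus $\log(A/4)\le\frac12\log(N/4)$. Since $\log(N/4)>2$ whenever $N>25$, it follows that
\begin{equation}
2^{t(N)}\le\log N\qquad\text{for all }N\ge2.
\label{eq:depth}
\end{equation}

The following lemma supplies the integrality tests.

\begin{lemma}\label{lem:tests}
Let $N\ge1$, $t:=t(N)$, and $s:=25W^{2t}$. There are a positive integer $Q$, a family $\mathcal R$ of subsets of $\Z_N$, and a family $\Phi$ of functions $\Z_N\to[0,1]$ with the following properties.
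\begin{enumerate}
\item[(i)] $Q\le4^tN$, $|\Phi|\le24^tN$, and $|\mathcal R|\le(25^t-1)\beta N$.
\item[(ii)] If $z\colon\Z_N\to\Z$ has sum zero on every member of $\mathcal R$, then $\langle\varphi,z\rangle\in\Z$ for all $\varphi\in\Phi$.
\item[(iii)] If $z\colon\Z_N\to\R$ satisfies $\|\langle\varphi,z\rangle\|\le\rho$ for all $\varphi\in\Phi$, then $\|Qz(l)\|\le12^tN\rho$ for all $l\in\Z_N$.
\item[(iv)] For every $\varphi\in\Phi$, there is an $(s,N)$-sum $P$ with $|\varphi(l)-P(l)|\le sN2^{-r}$ for all $l\in\Z_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$. If $t=0$, take $Q=1$ and $\mathcal R=\varnothing$, and let $\Phi$ consist of the indicator functions of the $N\le25$ points. Each of these is a $(25,N)$-sum, so all four properties hold.

Now let $t\ge1$, and let $A$ be the prime in \eqref{eq:A}. Let $Q'$, $\mathcal R'$, and $\Phi'$ be given by the induction hypothesis for $A$, and put $s':=25W^{2t-2}$. A \emph{shift} is one of the four pairs
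\[
\sigma=(c,c')\in\{0,\lfloor N/2\rfloor\}\times\{0,\lfloor A/2\rfloor\}.
\]
Given a shift $\sigma$ and $l\in\Z_N$, define integers $l'$, $l_0$, and $l_1$ by
\begin{equation}
l':=(l+c)\bmod N,\qquad l'+c'=l_0+Al_1,\qquad 0\le l_0<A,
\label{eq:digits}
\end{equation}
and set
\[
\psi_\sigma(l):=(l_0,\,l_1\bmod A)\in\Z_A^2,
\qquad
\omega_\sigma(l):=w_N(l')\,w_A(l_0).
\]
The point $\psi_\sigma(l)$ determines $l'+c'$ modulo $A^2$, and $l'+c'$ runs through $N\le A^2$ consecutive integers. Hence $\psi_\sigma$ is injective. Let $B_\sigma:=\{l\in\Z_N:\omega_\sigma(l)\ne1\}$. By Lemma~\ref{lem:window}(i),
\begin{equation}
|B_\sigma|\le2\beta N+2\beta A\left(\frac NA+1\right)\le6\beta N.
\label{eq:B}
\end{equation}
Applying Lemma~\ref{lem:window}(ii) to choose first $c$ and then $c'$, we see that every $l\in\Z_N$ satisfies $\omega_\sigma(l)=1$ for some shift $\sigma$.

Put $Q:=AQ'$. Let $\Phi$ consist of the functions
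\[
\omega_\sigma\cdot(\varphi'\circ\lambda\circ\psi_\sigma),
\]
and let $\mathcal R$ consist of the singletons contained in some $B_\sigma$ together with the sets $(\lambda\circ\psi_\sigma)^{-1}(R')$. Here $\sigma$ ranges over the shifts, $\lambda\in\Lambda_A$, $\varphi'\in\Phi'$, and $R'\in\mathcal R'$. By \eqref{eq:A} and \eqref{eq:B},
\begin{align*}
Q&\le4^{t-1}A^2\le4^tN,\\
|\Phi|&\le4(A+1)\cdot24^{t-1}A\le24^tN,\\
|\mathcal R|&\le24\beta N+4(A+1)(25^{t-1}-1)\beta A\le24\cdot25^{t-1}\beta N\le(25^t-1)\beta N.
\end{align*}
This proves (i).

\begin{claim}
Properties \textup{(ii)} and \textup{(iii)} hold.
\end{claim}

\begin{proof}
For $z\colon\Z_N\to\R$ and a shift $\sigma$, define $F^\sigma\colon\Z_A^2\to\R$ by $F^\sigma(\psi_\sigma(l)):=\omega_\sigma(l)z(l)$, with $F^\sigma:=0$ outside the image of $\psi_\sigma$. Then
\begin{equation}
\bigl\langle\omega_\sigma\cdot(\varphi'\circ\lambda\circ\psi_\sigma),\,z\bigr\rangle
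=\langle\varphi',F^\sigma_\lambda\rangle.
\label{eq:transfer}
\end{equation}

Suppose that $z$ is integer-valued and has sum zero on every member of $\mathcal R$. Then $z$ vanishes on $B_\sigma$, so $\omega_\sigma z=z$. Therefore $F^\sigma_\lambda$ is integer-valued, and its sum on $R'\in\mathcal R'$ equals the sum of $z$ on $(\lambda\circ\psi_\sigma)^{-1}(R')$, which is zero. By the induction hypothesis, the right-hand side of \eqref{eq:transfer} is an integer. This gives (ii).

Suppose instead that $\|\langle\varphi,z\rangle\|\le\rho$ for all $\varphi\in\Phi$. By \eqref{eq:transfer} and the induction hypothesis, $\|Q'F^\sigma_\lambda(i)\|\le12^{t-1}A\rho$ for all $\sigma$, $\lambda$, and $i$. The formula in Observation~\ref{obs:Radon} has $2A+1$ terms, so for every $q\in\Z_A^2$,
\[
\|QF^\sigma(q)\|\le(2A+1)\,12^{t-1}A\rho\le3A^2\,12^{t-1}\rho\le12^tN\rho.
\]
Given $l\in\Z_N$, choose $\sigma$ with $\omega_\sigma(l)=1$. Then $z(l)=F^\sigma(\psi_\sigma(l))$, and (iii) follows.
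\end{proof}

\begin{claim}\label{claim:character}
For every shift $\sigma$, every $\lambda\in\Lambda_A$, and every integer $j$, the function
\[
l\longmapsto\omega_\sigma(l)\,\e\bigl(j\lambda(\psi_\sigma(l))/A\bigr)
\]
differs from some $(W^2,N)$-sum by at most $(A+WN)2^{-r}$ at every point of $\Z_N$.
\end{claim}

\begin{proof}
Modulo $A$, the number $\lambda(\psi_\sigma(l))$ is a fixed integer combination of $l_0$ and $l_1$. By \eqref{eq:digits}, $l_1=(l'+c'-l_0)/A$. Hence the function in the claim equals
\[
\zeta\cdot w_N(l')\,\e(\theta l')\cdot w_A(l_0)\,\e(\theta'l_0)
\]
for some $\theta,\theta'\in\R$ and some complex $\zeta$ of modulus $1$, all independent of $l$.

By Lemma~\ref{lem:window}(iii) with $L=M=A$, we may replace $w_A(l_0)\e(\theta'l_0)$ by a $(W,A)$-sum in $l_0$, with an error of at most $A2^{-r}$. For every integer $i$, we have $\e(il_0/A)=\e(ic'/A)\,\e(il'/A)$. We are therefore left with a combination of at most $W$ functions $w_N(l')\,\e((\theta+i/A)l')$, with coefficients of modulus at most $1$. By Lemma~\ref{lem:window}(iii) with $L=M=N$, each of them is within $N2^{-r}$ of a $(W,N)$-sum in $l'$. Since $l'\equiv l+c\pmod N$, such a sum is also a $(W,N)$-sum in $l$.
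\end{proof}

It remains to prove (iv). Let $\varphi=\omega_\sigma\cdot(\varphi'\circ\lambda\circ\psi_\sigma)$. Replace $\varphi'$ by an $(s',A)$-sum, with an error of at most $s'A2^{-r}$, and apply Claim~\ref{claim:character} to each term. We obtain an $(s'W^2,N)$-sum that differs from $\varphi$ by at most
\[
s'(2A+WN)2^{-r}\le s'W^2N2^{-r}=sN2^{-r}.
\]
The induction is complete.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:algebraic}}

We begin with a single bilinear equation.

\begin{lemma}\label{lem:bilinear}
Fix $k\ge1$. Let $p$ be a sufficiently large prime, and put $m:=\lceil\log p\rceil$. Let $U$ and $V$ be finite sets, let $a_1,\ldots,a_k\colon U\to\F_p$ and $x_1,\ldots,x_k\colon V\to\F_p$ be arbitrary maps, and let
\[
Z:=\Bigl\{(u,v)\in U\times V:\sum_{\kappa=1}^k a_\kappa(u)x_\kappa(v)=0\Bigr\}.
\]
For every $E_0\subseteq Z$, there is a graph $H$ with parts $U$ and $V$ such that
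\[
E(H)\subseteq Z,\qquad
|E(H)\cap E_0|\ge2^{-m/(\log m)^2}|E_0|,\qquad
\cnf(H)\le2^{(\log m)^{O(\log\log m)}}.
\]
\end{lemma}

\begin{proof}
We may assume that $E_0\ne\varnothing$, since otherwise the empty graph works. Put
\[
N:=2m,\qquad\beta:=(\log m)^{-9},\qquad r:=\lceil10\log m\rceil,
\]
so that $W=O((\log m)^{10})$. Let $t$, $s$, $Q$, $\mathcal R$, and $\Phi$ be as in Lemma~\ref{lem:tests}, and put $S:=sW$. By \eqref{eq:depth}, for large $p$ we have
\begin{equation}
S\le(\log m)^{O(\log\log m)}\le m,\qquad
Q<p,\qquad
12^tNm^{-2}<\frac14,\qquad
|\Phi|\le m^2.
\label{eq:parameters}
\end{equation}

Regard the elements of $\F_p$ as integers in $[0,p)$. Write $x_\kappa(v)=\sum_{j=0}^{m-1}x_\kappa(v,j)2^j$ with $x_\kappa(v,j)\in\{0,1\}$, and put $\alpha_\kappa(u,h):=\{2^ha_\kappa(u)/p\}$ for integers $h\ge0$. For $(u,v)\in U\times V$, define $z_{u,v}\colon\Z_N\to[0,km]$ by
\[
z_{u,v}(l):=\sum_{\kappa=1}^k\sum_{j=0}^{m-1}x_\kappa(v,j)\,\alpha_\kappa(u,l+j),
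\qquad0\le l<N.
\]
Then
\begin{equation}
z_{u,v}(l)\equiv\frac{2^l}{p}\sum_{\kappa=1}^ka_\kappa(u)x_\kappa(v)\pmod1.
\label{eq:mod-one}
\end{equation}
In particular, $z_{u,v}$ is integer-valued whenever $(u,v)\in Z$.

Let $\mathcal R^+$ consist of the members of $\mathcal R$ and the singletons $\{l\}\subseteq\Z_N$ with $w_N(l)\ne1$. Since $25^t\le(\log N)^5$,
\[
|\mathcal R^+|\le(25^t+1)\beta N=O\bigl(m/(\log m)^4\bigr).
\]
Classify the pairs $(u,v)\in E_0$ according to the sums of $z_{u,v}$ on the members of $\mathcal R^+$. Each sum is an integer in $[0,2km^2]$, so there are at most $(2km^2+1)^{|\mathcal R^+|}\le2^{m/(\log m)^2}$ classes. Let $E^*$ be a largest class, and let $z^*$ be the function $z_{u,v}$ of one fixed pair in $E^*$.

For $\varphi\in\Phi$, write $f_\varphi:=w_N\varphi$. If $(u,v)\in E^*$, then $z_{u,v}-z^*$ is integer-valued, has sum zero on every member of $\mathcal R$, and vanishes wherever $w_N\ne1$. Hence Lemma~\ref{lem:tests}(ii) gives
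\begin{equation}
\langle f_\varphi,\,z_{u,v}-z^*\rangle=\langle\varphi,\,z_{u,v}-z^*\rangle\in\Z
\qquad\text{for all }(u,v)\in E^*\text{ and }\varphi\in\Phi.
\label{eq:complete}
\end{equation}
The next claim says that each of these inner products depends, up to a small error, on very little information about $u$.

\begin{claim}\label{claim:partition}
For every $\varphi\in\Phi$, there is a partition $\mathcal P_\varphi$ of $U$ into at most $m^{14kS}$ parts such that
\[
|\langle f_\varphi,\,z_{u,v}-z_{u',v}\rangle|\le m^{-2}
\]
for all $v\in V$ and all $u,u'$ in the same part.
\end{claim}

\begin{proof}
Extend $f_\varphi$ from $[0,N)$ to $\Z$ by zero. Approximate $\varphi$ as in Lemma~\ref{lem:tests}(iv), and apply Lemma~\ref{lem:window}(iii) with $M=N$ and $L=2N$ to each term. This gives an $(S,2N)$-sum $P(l)=\sum_ic_i\,\e(\theta_il)$ such that
\begin{equation}
|f_\varphi(l)-P(l)|\le3sN2^{-r}\le6m^{-8}
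\label{eq:approximation}
\end{equation}
for $0\le l<2N$. Since $P$ is $2N$-periodic and $f_\varphi$ vanishes on both $[-N,0)$ and $[N,2N)$, the estimate \eqref{eq:approximation} holds for $-N\le l<2N$.

By the definition of $z_{u,v}$,
\[
\langle f_\varphi,z_{u,v}\rangle
=\sum_{\kappa=1}^k\sum_{j=0}^{m-1}\sum_{h=0}^{3m-1}f_\varphi(h-j)\,x_\kappa(v,j)\,\alpha_\kappa(u,h).
\]
There are $3km^2$ terms, and $-m<h-j<3m$ in each of them. Thus, by \eqref{eq:approximation}, this sum differs by at most $18km^{-6}$ from
\[
\sum_{\kappa=1}^k\sum_ic_i\,\widehat\alpha_{\kappa,i}(u)\,\widehat x_{\kappa,i}(v),
\]
where
\[
\widehat\alpha_{\kappa,i}(u):=\sum_{h=0}^{3m-1}\alpha_\kappa(u,h)\,\e(\theta_ih),
\qquad
\widehat x_{\kappa,i}(v):=\sum_{j=0}^{m-1}x_\kappa(v,j)\,\e(-\theta_ij).
\]
We have $|\widehat\alpha_{\kappa,i}(u)|\le3m$ and $|\widehat x_{\kappa,i}(v)|\le m$.

Round the real and imaginary parts of all the numbers $\widehat\alpha_{\kappa,i}(u)$ down to multiples of $m^{-5}$, and put two vertices in the same part of $\mathcal P_\varphi$ if all their rounded values agree. There are at most $2kS$ rounded values, each with at most $6m^6+1\le m^7$ possibilities. If $u$ and $u'$ lie in the same part, then $|\widehat\alpha_{\kappa,i}(u)-\widehat\alpha_{\kappa,i}(u')|\le2m^{-5}$ for all $\kappa$ and $i$. Consequently,
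\[
|\langle f_\varphi,\,z_{u,v}-z_{u',v}\rangle|\le36km^{-6}+kS\cdot2m^{-5}\cdot m\le m^{-2},
\]
where we used $S\le m$.
\end{proof}

For $\varphi\in\Phi$ and $X\in\mathcal P_\varphi$, consider the rectangle
\[
X\times\bigl\{v\in V:(u',v)\notin E^*\text{ for all }u'\in X\bigr\}.
\]
Let $E(H)$ be the set of pairs that lie in none of these rectangles. No rectangle meets $E^*$, so $E^*\subseteq E(H)$, and this gives the lower bound on $|E(H)\cap E_0|$. By \eqref{eq:parameters} and Claim~\ref{claim:partition},
\[
\cnf(H)\le|\Phi|\,m^{14kS}\le2^{(\log m)^{O(\log\log m)}}.
\]
The following claim finishes the proof.

\begin{claim}
$E(H)\subseteq Z$.
\end{claim}

\begin{proof}
Let $(u,v)\in E(H)$ and $\varphi\in\Phi$. By the definition of $H$, the part of $\mathcal P_\varphi$ containing $u$ also contains a vertex $u'$ with $(u',v)\in E^*$. Combining \eqref{eq:complete} for $(u',v)$ with Claim~\ref{claim:partition}, we get
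\[
\bigl\|\langle\varphi,\,w_N\cdot(z_{u,v}-z^*)\rangle\bigr\|
=\bigl\|\langle f_\varphi,\,z_{u,v}-z^*\rangle\bigr\|\le m^{-2}.
\]
This holds for every $\varphi\in\Phi$, so Lemma~\ref{lem:tests}(iii) and \eqref{eq:parameters} give
\[
\bigl\|Q\,w_N(l)\bigl(z_{u,v}(l)-z^*(l)\bigr)\bigr\|<\frac14\qquad\text{for all }l\in\Z_N.
\]
By Lemma~\ref{lem:window}(i), there are $m$ consecutive integers $D,\ldots,D+m-1$ at which $w_N$ equals $1$. Put
\[
\xi:=\frac{Q\,2^{D}}{p}\sum_{\kappa=1}^ka_\kappa(u)x_\kappa(v).
\]
Since $z^*$ is integer-valued, \eqref{eq:mod-one} shows that $\|2^i\xi\|<1/4$ for $0\le i<m$. We have $\|2\eta\|=2\|\eta\|$ whenever $\|\eta\|<1/4$, and hence
\[
2^{m-1}\|\xi\|=\|2^{m-1}\xi\|<\frac14.
\]
As $2^m\ge p$, it follows that $\|\xi\|<1/p$. But $p\xi$ is an integer, so $\xi$ is an integer. Since $p$ is odd and $Q<p$, the prime $p$ divides $\sum_\kappa a_\kappa(u)x_\kappa(v)$. Thus $(u,v)\in Z$.
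\end{proof}

Hence $H$ has all three properties.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:algebraic}}]
Let $g_1,\ldots,g_k$ be the defining polynomials, where we add copies of the zero polynomial if necessary, and let $Z_i$ be the zero set of $g_i$ in $U\times V$. Collecting terms according to the monomials in $u$, we can write
\[
g_i(u,v)=\sum_{\kappa=1}^{k'}a_\kappa(u)\,x_{i,\kappa}(v),\qquad k':=\binom{2k}{k}.
\]
Put $E_0:=E(G)$. For $i=1,\ldots,k$, apply Lemma~\ref{lem:bilinear}, with $k'$ in place of $k$, to the set $E_{i-1}\subseteq Z_i$. Let $H_i$ be the resulting graph, and put $E_i:=E(H_i)\cap E_{i-1}$.

Let $H:=H_1\cap\cdots\cap H_k$. Then $E_k\subseteq E(H)\subseteq Z_1\cap\cdots\cap Z_k=E(G)$. With $m=\lceil\log p\rceil$ and $p$ large,
\[
|E(H)|\ge2^{-km/(\log m)^2}|E(G)|\ge p^{-1/\log\log p}\,|E(G)|.
\]
By Observation~\ref{obs:cnf}, $\cnf(H)\le k\,2^{(\log m)^{O(\log\log m)}}$, which is the stated bound.
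\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Theorem~\ref{thm:Bertrand}, there is a prime $p$ with $\sqrt n/2\le p\le\sqrt n$. Take $U=V=\F_p^2$, and join $(a,b)\in U$ to $(x,y)\in V$ if $y=ax+b$. Two distinct lines have at most one common point, so this graph is $C_4$-free. It has $p^3\ge n^{3/2}/8$ edges. Let $H$ be the subgraph given by Theorem~\ref{thm:algebraic} with $k=2$, and add isolated vertices to $H$ to obtain an $n\times n$ graph $G$. For large $n$,
\[
|E(G)|\ge\frac18\,n^{3/2}\,p^{-1/\log\log p}
\ge n^{\frac32-\frac{1/2+o(1)}{\log\log n}}
\ge n^{\frac32-\frac1{\log\log n}}.
\]
Finally, $\cnf(G)\le\cnf(H)+2$ by Observation~\ref{obs:cnf}, and the theorem follows.
\end{proof}

\section{Concluding remarks}

We have constructed $C_4$-free $n\times n$ graphs with $n^{3/2-o(1)}$ edges and
\[
\log\cnf(G)\le(\log\log n)^{O(\log\log\log n)},
\]
so the answer to Problem~\ref{prob:Jukna} is negative for every $\delta<1/2$. Theorem~\ref{thm:algebraic} also applies to the graphs of Wenger~\cite{Wenger} and to the norm graphs of Koll\'ar, R\'onyai, and Szab\'o~\cite{KRS}. It gives the same bound on the CNF complexity for some $C_{2k}$-free graphs with $n^{1+1/k-o(1)}$ edges, where $k\in\{3,5\}$, and for some $K_{s,s!+1}$-free graphs with $n^{2-1/s-o(1)}$ edges, where $s\ge2$ is fixed.

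Two questions are left open. First, we do not know whether a $C_4$-free graph with $n^{3/2-o(1)}$ edges can have CNF complexity $(\log n)^{O(1)}$. Second, our argument loses a factor $n^{o(1)}$ in the number of edges, and it does not decide whether a $C_4$-free graph with $\Omega(n^{3/2})$ edges can have CNF complexity $n^{o(1)}$.

\end{document}
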